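\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tU}{\tilde{\mathbb U}}
\newcommand{\tW}{\tilde{\mathbb W}}
\newcommand{\sld}{\mathfrak{sl}_d}

\title{A Short Proof of the Random Matrix Ramp\\ in Dual-Unitary Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertini, Kos and Prosen proved that, for a family of dual-unitary circuits with arbitrarily weak on-site disorder, the spectral form factor at time $t$ tends to the random matrix value $t$ as the chain becomes long. Their main theorem identifies the commutant of the two-periodic nearest-neighbour Hamiltonians on a ring of $2t$ qudits. We give a two-step proof of that theorem. An element of the commutant agrees with a combination of translations on the single state $\ket{10\cdots0}$, and one identity spreads the agreement to all states. We also shorten the reduction of the form factor to the commutant, so that the whole derivation is self-contained. The argument applies to all dual-unitary gates that are not a SWAP up to single-site unitaries, in every local dimension. A variant proves the dihedral commutant conjecture made by the same authors for time-reversal symmetric qubit circuits.
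\end{abstract}

\section{Introduction: The ramp and the commutant problem}
\label{sec:intro}

The spectra of chaotic quantum systems are expected to fluctuate like those of random matrices~\cite{CVG,BGS}. For periodically driven systems without anti-unitary symmetry, the simplest prediction is the \emph{ramp}: the spectral form factor (SFF) at time $t$ equals $t$, as in the circular unitary ensemble (CUE). For locally interacting chains this is hard to establish unless the local dimension is sent to infinity~\cite{CDC}.

Bertini, Kos and Prosen obtained an exact ramp at fixed local dimension, first for the self-dual kicked Ising chain~\cite{BKP18} and then for a family of dual-unitary circuits~\cite{BKP21}. Exchanging space and time~\cite{Akila}, they reduced the SFF to the dimension of a commutant, and showed that this commutant is spanned by $t$ translations. The result has since been applied to eigenstate correlations~\cite{FKB} and to the construction of a static local Hamiltonian with a ramp~\cite{Ippoliti}. We know of no proof other than the original one, which is the one referred to in the review~\cite{BCP} and outlined in the lecture notes~\cite{Bertini26}.

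The difficulty lies in excluding further elements of the commutant. (On other graphs, uniform nearest-neighbour Hamiltonians can have symmetries unrelated to those of the graph~\cite{GMGZ}.) Ref.~\cite{BKP21} does this by proving that the momentum sectors are irreducible and pairwise inequivalent. That requires five families of auxiliary operators, an induction over an overcomplete set of momentum states, a construction of projectors inside the algebra, a link between opposite one-site momentum eigenvalues, and an invariant that distinguishes the sectors.

Here we avoid momentum sectors altogether and work with one state that breaks translation symmetry. Irreducibility and inequivalence then need not be proved. Of the steps just listed we keep only the idea of an induction on the length of a string, which becomes the single identity~\eqref{eq:grow}.

The transfer matrix and the plan of reducing it to a commutant are those of Ref.~\cite{BKP21}. Our Lemma~\ref{lem:peripheral} is a form of its first lemma, and an instance of the known description of the unimodular eigenvalues of random unitary channels~\cite{NAJ}. In Lemma~\ref{lem:bond} we replace explicit spin computations by an argument of J.-L.~and R.~Brylinski on universal gates~\cite{BB}. That a cyclic vector of an algebra is separating for its commutant is a textbook principle~\cite{BR}, and the use of a localised marker to steer uniform operations is familiar from globally controlled quantum computation~\cite{Lloyd,Benjamin}.

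Sec.~\ref{sec:basic} defines the circuits and derives the transfer matrix. The results are stated in Sec.~\ref{sec:main} and proved in Sec.~\ref{sec:proofs}, without using any result of Ref.~\cite{BKP21}. Sec.~\ref{sec:discussion} contains three extensions, on which the main proof does not depend.

\section{Basic concepts}
\label{sec:basic}

\subsection{Floquet quantum circuits}

Fix $d\ge2$ and let $\mathcal H_m=(\mathbb C^d)^{\otimes m}$, with its basis of strings in the letters $0,\ldots,d-1$. For even $m$ we place the sites $1,\ldots,m$ on a ring and write $\Pi$ for the shift by one site. For $h,X\in\End(\mathcal H_2)$ define
\begin{equation}
M_\iota(h):=\sum_{j\equiv\iota}h_{j,j+1},\qquad
\Gamma_\iota(X):=\prod_{j\equiv\iota}X_{j,j+1}.
\end{equation}
Here $1\le j\le m$, site $m+1$ is site $1$, and $\equiv$ is congruence modulo $2$, so only the parity of $\iota$ matters. The size of the ring will be clear from the context. Bonds of equal parity are disjoint. Hence $M_\iota$ preserves commutators and, for unitary $X$,
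\begin{equation}
e^{M_\iota(h)}=\Gamma_\iota(e^h),\qquad
\Gamma_\iota(X)^\dagger M_\iota(h)\Gamma_\iota(X)=M_\iota(X^\dagger hX).
\label{eq:rules}
\end{equation}

Given two-site gates $U,W\in{\rm U}(d^2)$ and single-site gates $u_x,w_x\in{\rm SU}(d)$, the Floquet operator on $\mathcal H_{2L}$ is
\begin{equation}
\mathbb U_L:=(w_1\otimes\cdots\otimes w_{2L})\,\Gamma_1(W)\,
(u_1\otimes\cdots\otimes u_{2L})\,\Gamma_0(U).
\end{equation}

\subsection{Local disorder and spectral form factor}

Let $\boldsymbol\sigma=(\sigma_1,\ldots,\sigma_{d^2-1})$ be a basis of the traceless Hermitian $d\times d$ matrices, and put
\begin{equation}
u_x=e^{i\boldsymbol\theta_{0,x}\cdot\boldsymbol\sigma},\qquad
w_x=e^{i\boldsymbol\theta_{1,x}\cdot\boldsymbol\sigma^T}.
\label{eq:disorder}
\end{equation}
The random vectors $\boldsymbol\theta_{k,x}\in\mathbb R^{d^2-1}$ are independent. Each has a probability density that depends only on $k$ and on the parity of $x$. These four densities are arbitrary, and may be concentrated as close to the origin as desired. The SFF is
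\begin{equation}
K(t,L):=\mathbb E\bigl[\,|\tr\mathbb U_L^t|^2\,\bigr],\qquad t,L\ge1.
\end{equation}
This is the setting of Ref.~\cite{BKP21}, with the site labels doubled. For the CUE of dimension $\mathcal N$ the corresponding average is $\min(t,\mathcal N)$.

\subsection{Space-time duality}

The dual $\tilde X$ of $X\in\End(\mathcal H_2)$ is defined by $\bra{b\,b'}\tilde X\ket{a\,a'}:=\bra{a\,b}X\ket{a'\,b'}$. A gate is \emph{dual-unitary} if both it and its dual are unitary~\cite{BKP19}. The definition gives
\begin{equation}
Y=(p_1\otimes p_2)X(p_3\otimes p_4)\quad\Longrightarrow\quad
\tilde Y=(p_2\otimes p_4^T)\tilde X(p_1^T\otimes p_3).
\label{eq:dress}
\end{equation}

Let $G_x$ be the full gate on the bond $(x,x+1)$, namely $(u_x\otimes u_{x+1})U$ for even $x$ and $(w_x\otimes w_{x+1})W$ for odd $x$. Insert a basis between the $2t$ layers of $\mathbb U_L^t$. Summing over letters $z_{x,j}$ with $x\in\mathbb Z_{2L}$ and $j\in\mathbb Z_{2t}$, we get
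\begin{align*}
\tr\mathbb U_L^t
&=\sum_z\prod_{x\equiv j}\bra{z_{x,j}\,z_{x+1,j}}G_x\ket{z_{x,j+1}\,z_{x+1,j+1}}\\
&=\sum_z\prod_{x\equiv j}\bra{z_{x+1,j}\,z_{x+1,j+1}}\tilde G_x\ket{z_{x,j}\,z_{x,j+1}}
=\tr\bigl[\Gamma_{2L}(\tilde G_{2L})\cdots\Gamma_2(\tilde G_2)\Gamma_1(\tilde G_1)\bigr].
\end{align*}
The last trace is over $\mathcal H_{2t}$, and from now on we work on this ring. By~\eqref{eq:dress} and cyclicity the trace equals $\tr[V_L\cdots V_1]$, where
\begin{equation}
V_y:=\tU R_{2y}\tW R_{2y-1},\qquad \tU:=\Gamma_0(\tilde U),\qquad \tW:=\Gamma_1(\tilde W),
\label{eq:V}
\end{equation}
and $R_x$ is $(w_x\otimes u_x^T)^{\otimes t}$ for even $x$ and $(w_x^T\otimes u_x)^{\otimes t}$ for odd $x$. Each $R_x$ lies in the group
\begin{equation}
\mathcal G:=\{(p\otimes q)^{\otimes t}:\ p,q\in{\rm SU}(d)\}.
\end{equation}

Write $\Tr$ for the trace of a linear map on $\End(\mathcal H_{2t})$. The map $A\mapsto VAV^\dagger$ has trace $|\tr V|^2$, and the $V_y$ are independent and identically distributed. Therefore
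\begin{equation}
K(t,L)=\Tr\mathbb T^L,\qquad \mathbb TA:=\mathbb E\bigl[V_1AV_1^\dagger\bigr].
\label{eq:transfer}
\end{equation}
We equip $\End(\mathcal H_{2t})$ with the Hilbert--Schmidt inner product and norm.

\section{Statement of the main results}
\label{sec:main}

By~\eqref{eq:transfer}, the limit $L\to\infty$ is governed by the eigenvalues of $\mathbb T$ of largest modulus. The first lemma turns their eigenvalue equation into commutation relations.

\begin{lemma}
\label{lem:peripheral}
Let $U,W$ be dual-unitary. Every eigenvalue of $\mathbb T$ has modulus at most one. If $\mathbb TA=\lambda A$ with $|\lambda|=1$, then $A$ commutes with $\mathcal G$, with $\tW^\dagger\mathcal G\tW$ and with $\tU\mathcal G\tU^\dagger$.
\end{lemma}

Let $\mathcal L:=\{a\otimes\1+\1\otimes b:\ a,b\in\End(\mathbb C^d)\}$ be the space of one-body operators on two sites, and let $\sld$ denote the traceless complex $d\times d$ matrices. Then
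\begin{equation}
\End(\mathcal H_2)=\mathcal L\oplus(\sld\otimes\sld).
\label{eq:split}
\end{equation}
In particular, $a\otimes b\in\mathcal L$ only if $a$ or $b$ is a scalar. Call a two-site unitary $X$ \emph{interacting} if $X^\dagger\mathcal LX\neq\mathcal L$. This property is unchanged by taking the adjoint, or by multiplying on either side by single-site unitaries.

\begin{lemma}
\label{lem:bond}
Let $X$ be interacting and fix $\iota\in\{0,1\}$. If $A$ commutes with $\mathcal G$ and with $\Gamma_\iota(X)^\dagger\mathcal G\,\Gamma_\iota(X)$, then it commutes with $M_\iota(h)$ for every $h\in\End(\mathcal H_2)$.
\end{lemma}

These lemmas lead to the main theorem of Ref.~\cite{BKP21}.

\begin{theorem}
\label{thm:main}
For all $d\ge2$ and $t\ge1$, the commutant in $\End(\mathcal H_{2t})$ of
$\mathcal M:=\{M_\iota(h):\ \iota\in\{0,1\},\ h\in\End(\mathcal H_2)\}$ is
\begin{equation}
\mathcal C:={\rm span}\{\Pi^{2\tau}:\ \tau=0,\ldots,t-1\},
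\end{equation}
and $\dim\mathcal C=t$.
\end{theorem}

Ref.~\cite{BKP21} states it for the operators $M_\iota(\sigma_a\otimes\1)$ and $M_\iota(\sigma_a\otimes\sigma_b)$. The two statements are the same: since $M_\iota(\1\otimes\sigma_a)=M_{\iota+1}(\sigma_a\otimes\1)$, these operators and the identity have the same linear span as $\mathcal M$.

Let $S$ be the SWAP gate and $s_3:={\rm diag}(-\frac{d-1}2,-\frac{d-3}2,\ldots,\frac{d-1}2)$. The gates treated in Ref.~\cite{BKP21} are
\begin{equation}
(p_1\otimes p_2)\,S\,e^{iJs_3\otimes s_3}\,(p_3\otimes p_4),\qquad p_1,\ldots,p_4\in{\rm U}(d),
\label{eq:family}
\end{equation}
with $0<J\le\pi$. The following statement includes all of them.

\begin{corollary}
\label{cor:ramp}
Let $U,W$ be dual-unitary gates whose duals are interacting. Then
\begin{equation}
\lim_{L\to\infty}K(t,L)=t\qquad\text{for every }t\ge1.
\label{eq:ramp}
\end{equation}
In particular, this holds if each of $U,W$ has the form~\eqref{eq:family}, with its own single-site unitaries and its own real coupling $J\notin2\pi\mathbb Z$.
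\end{corollary}

\section{Proofs}
\label{sec:proofs}

Beyond linear algebra we use two standard facts.
\begin{itemize}
\item[(a)] A real-analytic function on $\mathbb R^k$ that vanishes on a set of positive Lebesgue measure vanishes identically (see, e.g.,~\cite{Mityagin}).
\item[(b)] The representation $\sld\otimes\sld$ of $\sld\oplus\sld$, in which each summand acts by commutators on its own factor, is irreducible. (It is the outer tensor product of two irreducible complex representations.)
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:peripheral}}
\label{sec:prooflem1}

The map $\mathbb T$ is an average of isometries, so its eigenvalues have modulus at most one. If $\mathbb TA=\lambda A$ and $|\lambda|=1$, then
\begin{equation}
\mathbb E\,\|V_1AV_1^\dagger-\lambda A\|^2=2\|A\|^2-2\,{\rm Re}\,\langle\lambda A,\mathbb TA\rangle=0.
\end{equation}
Since the disorder has a density, $V_1AV_1^\dagger=\lambda A$ holds on a set of parameters $\boldsymbol\theta$ of positive Lebesgue measure. By (a) it holds for all parameters. The exponentials~\eqref{eq:disorder} cover ${\rm SU}(d)$, so $VAV^\dagger=\lambda A$ for every $V=\tU R'\tW R$ with $R,R'\in\mathcal G$.

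In particular this holds for $V_0=\tU\tW$, so $A$ commutes with $V_0^\dagger V$ and with $VV_0^\dagger$. For $R'=\1$ the first of these is $R$. For $R=\1$ they are $\tW^\dagger R'\tW$ and $\tU R'\tU^\dagger$. \qed

\subsection{Proof of Lemma~\ref{lem:bond}}

The set $\mathfrak g:=\{h:[M_\iota(h),A]=0\}$ is a complex Lie algebra containing the identity. Take $h=a\otimes\1+\1\otimes b$ with $a,b$ traceless and anti-Hermitian. Then $e^{sM_\iota(h)}\in\mathcal G$ for real $s$. Differentiating the two hypotheses at $s=0$ and using~\eqref{eq:rules} gives $h\in\mathfrak g$ and $X^\dagger hX\in\mathfrak g$.

Thus $\mathfrak g$ contains $\mathcal L+X^\dagger\mathcal LX$, which is strictly larger than $\mathcal L$. By~\eqref{eq:split}, $\mathfrak g\cap(\sld\otimes\sld)$ is non-zero. It is invariant under commutators with $\mathcal L$, so by (b) it is all of $\sld\otimes\sld$. Hence $\mathfrak g=\End(\mathcal H_2)$. \qed

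\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proofthm}

Every element of $\mathcal C$ commutes with $\mathcal M$. Put $\ket v:=\ket{10\cdots0}$. The $t$ strings $\Pi^{2\tau}\ket v$ are distinct, so $\dim\mathcal C=t$. Now let $A$ commute with $\mathcal M$.

\medskip
\noindent\emph{Step 1: $A$ agrees with an element of $\mathcal C$ on $\ket v$.}
Let $n:={\rm diag}(0,1,\ldots,d-1)$. The diagonal operator $M_1(n\otimes\1+\1\otimes 2n)$ adds up the letters of a string, counting those on even sites twice. Its eigenspace with eigenvalue $1$ is therefore spanned by the strings $\Pi^{2\tau}\ket v$. Since $A$ preserves this eigenspace, $A\ket v=C\ket v$ for some $C\in\mathcal C$.

\medskip
\noindent\emph{Step 2: $A=C$.}
The subspace $\mathcal E:=\ker(A-C)$ contains $\ket v$. It is invariant under $\mathcal M$, because $A-C$ commutes with $\mathcal M$. Let $\mathcal F_\ell$ be the span of the strings that are $0$ on all sites $j>\ell$. For $1\le\ell<2t$, any string $z$ of length $\ell-1$, and any letters $a,b$,
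\begin{equation}
M_\ell\bigl(\ket{ab}\!\bra{10}\bigr)\,\ket z\ket{10}\ket{0\cdots0}
=\ket z\ket{ab}\ket{0\cdots0}+\ket f,\qquad \ket f\in\mathcal F_\ell .
\label{eq:grow}
\end{equation}
To see this, consider the term of $M_\ell$ on the bond $(j,j+1)$. For $j=\ell$ it gives the displayed string. For $j<\ell$ it changes no site beyond $\ell$, and contributes to $\ket f$. For $\ell<j\le2t$ it gives zero, because site $j$ carries $0$ and not $1$. This last case includes the bond that closes the ring.

For $\ell=1$ the state acted on is $\ket v$ and $\ket f=0$, so $\mathcal F_2\subseteq\mathcal E$. For $\ell\ge2$ the state acted on lies in $\mathcal F_\ell$, so $\mathcal F_\ell\subseteq\mathcal E$ implies $\mathcal F_{\ell+1}\subseteq\mathcal E$. By induction $\mathcal E$ contains $\mathcal F_{2t}=\mathcal H_{2t}$. \qed

\subsection{Proof of Corollary~\ref{cor:ramp}}

Every realisation of $V_1$ is unitary and commutes with $\Pi^2$. So both $\mathbb T$ and its adjoint $A\mapsto\mathbb E[V_1^\dagger AV_1]$ are the identity on $\mathcal C$, and $\mathbb T$ preserves $\mathcal C^\perp$.

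Let $A$ be an eigenvector of $\mathbb T$ whose eigenvalue has modulus one. Apply Lemma~\ref{lem:peripheral}, and then Lemma~\ref{lem:bond} with $(\iota,X)=(1,\tilde W)$ and $(0,\tilde U^\dagger)$. This shows that $A$ commutes with $\mathcal M$, so $A\in\mathcal C$ by Theorem~\ref{thm:main}. All eigenvalues of $\mathbb T$ on $\mathcal C^\perp$ therefore have modulus less than one, and
\begin{equation}
K(t,L)=t+\Tr\bigl(\mathbb T|_{\mathcal C^\perp}\bigr)^L\longrightarrow t .
\end{equation}

It remains to check the hypothesis for the gates~\eqref{eq:family}. By~\eqref{eq:dress} it suffices to consider $X=Se^{iJs_3\otimes s_3}$. With $m_a=a-\frac{d-1}2$, its entries are $\bra{a\,b}X\ket{a'\,b'}=\delta_{ab'}\delta_{ba'}e^{iJm_am_b}$. Hence $\tilde X=X$, which is unitary. Moreover
\begin{equation}
X^\dagger\bigl(\1\otimes\ket1\!\bra0\bigr)X=\ket1\!\bra0\otimes e^{-iJs_3}.
\end{equation}
For $J\notin2\pi\mathbb Z$ neither factor on the right is a scalar, so this operator is not in $\mathcal L$ and $\tilde X$ is interacting. \qed

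\section{Discussion and extensions}
\label{sec:discussion}

The proof of the main result is now complete. We record three further consequences of the same arguments.

\subsection{General dual-unitary gates}

For $d>2$ the family~\eqref{eq:family} contains only some of the dual-unitary gates. The hypothesis of Corollary~\ref{cor:ramp} holds much more widely.

\begin{corollary}
\label{cor:general}
For every $d\ge2$, Eq.~\eqref{eq:ramp} holds whenever $U$ and $W$ are dual-unitary and neither has the form $(p\otimes q)S$ with $p,q\in{\rm U}(d)$.
\end{corollary}

\begin{proof}
A non-interacting unitary $X$ has the form $p\otimes q$ or $(p\otimes q)S$. This is shown in Ref.~\cite{BB}; we include a short argument. The associative algebra $\mathcal A:=X^\dagger(\End(\mathbb C^d)\otimes\1)X$ lies in $\mathcal L$. If $a\otimes\1+\1\otimes b\in\mathcal A$, squaring gives $a\otimes b\in\mathcal L$, so $a$ or $b$ is a scalar. Hence the vector space $\mathcal A$ lies in the union of $\End(\mathbb C^d)\otimes\1$ and $\1\otimes\End(\mathbb C^d)$. It therefore lies in one of them, and equals it by dimension. Conjugation by $X$ or by $XS$ is thus a $*$-automorphism of $\End(\mathbb C^d)\otimes\1$. Such an automorphism is inner, so $X$ or $XS$ is a product of single-site unitaries.

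If $\tilde U=p\otimes q$, then $\bra{a\,b}U\ket{a'\,b'}=p_{ba}q_{b'a'}$, so $U$ has rank one, which is impossible. If $\tilde U=(p\otimes q)S$, then $U=(q^T\otimes p)S$, which is excluded. So $\tilde U$ is interacting, and likewise $\tilde W$.
\end{proof}

\subsection{Spatially inhomogeneous interactions}

Let the two-site gates entering $V_y$ depend on $y$, and range over a fixed compact set of dual-unitary gates with interacting duals. Then $K(t,L)=\Tr[\mathbb T_L\cdots\mathbb T_1]$, where each $\mathbb T_y$ is a contraction that is the identity on $\mathcal C$ and preserves $\mathcal C^\perp$. As in Ref.~\cite{BKP21}, we group the factors in pairs.

Suppose $\|\mathbb T_2\mathbb T_1A\|=\|A\|$. Then the random operator $V_2V_1A(V_2V_1)^\dagger$ has zero variance. As in Sec.~\ref{sec:prooflem1}, it takes the same value for all $R_1,\ldots,R_4\in\mathcal G$. Varying $R_1$, $R_2$ and $R_3$ in turn, with the others equal to $\1$, shows that $A$ commutes with
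\begin{equation}
\mathcal G,\qquad \tW_1^\dagger\mathcal G\tW_1,\qquad \tW_1^\dagger\tU_1^\dagger\mathcal G\tU_1\tW_1 .
\end{equation}
By Lemma~\ref{lem:bond}, $A$ commutes with every $M_1(h)$, and hence with $\tW_1$ by~\eqref{eq:rules}. It therefore commutes with $\tU_1^\dagger\mathcal G\tU_1$ and, by Lemma~\ref{lem:bond} again, with every $M_0(h)$. So $A\in\mathcal C$.

Thus $\mathbb T_2\mathbb T_1$ has norm less than one on $\mathcal C^\perp$. This norm is continuous in the gates, so by compactness it is at most some $\rho<1$ for all pairs. We conclude that $|K(t,L)-t|\le d^{4t}\rho^{\lfloor L/2\rfloor}$, where $\rho$ may depend on $t$ but not on $L$.

\subsection{The commutant for time-reversal symmetric circuits}

For time-reversal symmetric qubit circuits, Ref.~\cite{BKP21} arrives at the commutant of the operators $\sum_j(\sigma_a)_j$ and $M_\iota(\sigma_a\otimes\sigma_b+\sigma_b\otimes\sigma_a)$. Together with the identity, these have the same span as
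\begin{equation}
\mathcal M_T:=\{M_\iota(h):\ \iota\in\{0,1\},\ ShS=h\}.
\end{equation}
The value $2t$ of the circular orthogonal ensemble is derived there from the following statement, given without proof as Conjecture~1. We prove the statement itself, and do not revisit the reduction of the SFF to it. Let $P$ be the reflection $j\mapsto2t+1-j$ of the ring.

\begin{theorem}
\label{thm:dihedral}
For $d=2$ and all $t\ge1$, the $2t$ operators $\Pi^{2\tau}$ and $P\Pi^{2\tau}$, $0\le\tau<t$, form a basis of the commutant of $\mathcal M_T$.
\end{theorem}

\begin{proof}
These operators form a group $D_t$ that commutes with $\mathcal M_T$ and permutes the sites simply transitively. For $t=1$ the claim says that the double commutant of $S$ has basis $\1,S$, which is true. For $t\ge2$ we follow Sec.~\ref{sec:proofthm}, replacing the background of zeros by the alternating string $\ket\nu:=\ket{1010\cdots10}$. Let $\ket v$ be $\ket\nu$ with its first letter changed to $0$, and let $A$ commute with $\mathcal M_T$.

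\emph{Step 1.} The unital algebra generated by $\mathcal M_T$ contains $\Gamma_\iota(S)$, by~\eqref{eq:rules} and $S=e^{i\pi(\1-S)/2}$. It therefore contains
\begin{equation*}
N_0:=\sum_jn_j,\qquad N_1:=\sum_jn_jn_{j+1},\qquad
N_3:=\sum_jn_{j-1}n_{j+2}=\sum_{\iota=0,1}\Gamma_{\iota+1}(S)M_\iota(n\otimes n)\Gamma_{\iota+1}(S).
\end{equation*}
Consider a string with $N_0=t-1$ and $N_1=N_3=0$. The $t-1$ cyclic distances between its consecutive ones add up to $2t$, and none equals $1$ or $3$. So one distance is $4$ and all others are $2$. This joint eigenspace is thus spanned by the $2t$ translates of $\ket v$. Each is determined by the central site of its long gap, so they are the $2t$ distinct images of $\ket v$ under $D_t$. Hence the elements of $D_t$ are linearly independent, and $A\ket v=C\ket v$ for some $C\in{\rm span}\,D_t$.

\emph{Step 2.} The space $\mathcal E:=\ker(A-C)$ is invariant under $\mathcal M_T$ and contains $\ket v$. It also contains $\ket\nu$, which is the $N_1=0$ component of $\sum_j(\ket1\!\bra0)_j\ket v$. Now let $\mathcal F_\ell$ be the span of the strings that agree with $\nu$ on all sites $j>\ell$. We have shown that $\mathcal F_1\subseteq\mathcal E$.

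Suppose $\mathcal F_\ell\subseteq\mathcal E$ with $1\le\ell<2t$. Put $c:=\nu_{\ell+1}$ and $\ket r:=\ket{\nu_{\ell+2}\cdots\nu_{2t}}$. For any two-qubit vector with $S\ket\phi=\ket\phi$ and any string $z$ of length $\ell-1$,
\begin{equation}
M_\ell\bigl(\ket\phi\!\bra{cc}\bigr)\ket z\ket{cc}\ket r=\ket z\ket\phi\ket r+\ket f,\qquad\ket f\in\mathcal F_\ell,
\end{equation}
because every site $j>\ell$ with $j\equiv\ell$ carries the letter $1-c$. The operator lies in $\mathcal M_T$ and the state acted on lies in $\mathcal F_\ell$, so $\ket z\ket\phi\ket r\in\mathcal E$. Also $\ket z\ket{1-c,c}\ket r\in\mathcal F_\ell\subseteq\mathcal E$. The symmetric vectors and $\ket{1-c,c}$ span $\mathcal H_2$, so $\mathcal F_{\ell+1}\subseteq\mathcal E$. By induction $A=C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CVG} G.~Casati, F.~Valz-Gris, I.~Guarneri, On the connection between quantization of nonintegrable systems and statistical theory of spectra, Lett. Nuovo Cimento \textbf{28}, 279 (1980).

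\bibitem{BGS} O.~Bohigas, M.-J.~Giannoni, C.~Schmit, Characterization of chaotic quantum spectra and universality of level fluctuation laws, Phys. Rev. Lett. \textbf{52}, 1 (1984).

\bibitem{CDC} A.~Chan, A.~De Luca, J.~T.~Chalker, Solution of a minimal model for many-body quantum chaos, Phys. Rev. X \textbf{8}, 041019 (2018).

\bibitem{BKP18} B.~Bertini, P.~Kos, T.~Prosen, Exact spectral form factor in a minimal model of many-body quantum chaos, Phys. Rev. Lett. \textbf{121}, 264101 (2018).

\bibitem{BKP21} B.~Bertini, P.~Kos, T.~Prosen, Random matrix spectral form factor of dual-unitary quantum circuits, Commun. Math. Phys. \textbf{387}, 597 (2021); arXiv:2012.12254. We refer to the statements of the arXiv version.

\bibitem{Akila} M.~Akila, D.~Waltner, B.~Gutkin, T.~Guhr, Particle-time duality in the kicked Ising spin chain, J. Phys. A \textbf{49}, 375101 (2016).

\bibitem{FKB} F.~Fritzsch, M.~F.~I.~Kieler, A.~B\"acker, Eigenstate correlations in dual-unitary quantum circuits: Partial spectral form factor, Quantum \textbf{9}, 1709 (2025).

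\bibitem{Ippoliti} M.~Ippoliti, Provable random-matrix spectral ramp in a static, geometrically local Hamiltonian, arXiv:2606.30635.

\bibitem{BCP} B.~Bertini, P.~W.~Claeys, T.~Prosen, Exactly solvable many-body dynamics from space-time duality, arXiv:2505.11489.

\bibitem{Bertini26} B.~Bertini, Non-equilibrium quantum many-body physics with quantum circuits, arXiv:2601.22375.

\bibitem{GMGZ} R.~Gargiulo, R.~Menta, V.~Giovannetti, R.~Zeier, Obstructions to universality in globally controlled qubit graphs, arXiv:2604.18699.

\bibitem{NAJ} J.~Novotn\'y, G.~Alber, I.~Jex, Asymptotic evolution of random unitary operations, Cent. Eur. J. Phys. \textbf{8}, 1001 (2010).

\bibitem{BB} J.-L.~Brylinski, R.~Brylinski, Universal quantum gates, in \emph{Mathematics of Quantum Computation}, Chapman \& Hall/CRC (2002); arXiv:quant-ph/0108062.

\bibitem{BR} O.~Bratteli, D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer (1987).

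\bibitem{Lloyd} S.~Lloyd, A potentially realizable quantum computer, Science \textbf{261}, 1569 (1993).

\bibitem{Benjamin} S.~C.~Benjamin, Schemes for parallel quantum computation without local control of qubits, Phys. Rev. A \textbf{61}, 020301 (2000).

\bibitem{BKP19} B.~Bertini, P.~Kos, T.~Prosen, Exact correlation functions for dual-unitary lattice models in $1+1$ dimensions, Phys. Rev. Lett. \textbf{123}, 210601 (2019).

\bibitem{Mityagin} B.~S.~Mityagin, The zero set of a real analytic function, Math. Notes \textbf{107}, 529 (2020).

\end{thebibliography}

\end{document}
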